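# A short proof of the Dvorsky–Sahi theorem on L²-models of small unitary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvorsky and Sahi proved that the natural representation of a parabolic subgroup on L² of an admissible singular orbit in a non-Euclidean Jordan algebra extends to an irreducible spherical unitary representation of the conformal group. We give a short uniform proof that uses no special functions and no estimate for the spherical vector. The main point is that a nonzero L² density on such an orbit cannot have its Fourier transform supported in a hyperplane. The key L²-estimate of Dvorsky and Sahi becomes a corollary.

## 1. Introduction

Let $G$ be the simple Lie group attached by the Tits–Kantor–Koecher construction to a non-Euclidean simple real Jordan algebra of rank $n$. Let $P=LN$ be the corresponding parabolic subgroup and $\bar P=L\bar N$ its opposite. As in [DS3], we exclude the rank two case $\mathfrak g=\mathfrak{so}(p,q)$, $p\ne q$, whose rank one orbit is inadmissible.

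The non-open $L$-orbits in $\bar{\mathfrak n}$ are $\mathcal O_0,\dots,\mathcal O_{n-1}$, indexed by rank. Each $\mathcal O=\mathcal O_k$ carries a measure $\mu$, unique up to a scalar, that transforms by a character of $L$. The group $P$ acts unitarily on $L^2(\mathcal O,\mu)$ by

$$
\pi_{\mathcal O}(\exp x)\psi(y)=\mathrm e^{-i\langle x,y\rangle}\psi(y),\qquad
\pi_{\mathcal O}(l)\psi(y)=\nu(l)^{dk}\,\psi(l^{-1}y). \tag{1}
$$

Here $\langle\ ,\ \rangle$ is a fixed nonzero multiple of the Killing form. The integer $d$ and the character $\nu$ are recalled in §2.

**Theorem** ([DS3, Theorem 1.1]). *For $0\le k<n$, the representation $\pi_{\mathcal O}$ of $P$ extends to an irreducible spherical unitary representation of $G$ on $L^2(\mathcal O,\mu)$.*

### Earlier proofs

The Euclidean analogue is due to Vergne–Rossi [VR] and Sahi [S1]. The case $k=1$ is in [DS2]; see also [HKM]. I know of three treatments of general $k$.

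* Dvorsky and Sahi [DS3] start from Sahi's unitarizability theorem [S2]. Their key result is that the Fourier transform of the spherical vector lies in $L^2(\mathcal O,\mu)$. Its proof uses the rank one Bessel formula of [DS2], polar integration formulas, a reduction to a smaller Jordan algebra, and estimates for the Cayley operator, with a separate argument for $Sp_n(\mathbb C)$. A theorem of Poguntke is then used to compare two norms.
* Barchini, Sepanski and Zierau [BSZ] obtain the models through the positivity of zeta distributions.
* Möllers and Schwarz [MS2] give a uniform proof, which also covers Jordan pairs. They show that certain Bessel operators are tangential to $\mathcal O$ and symmetric. They then integrate the Lie algebra action using estimates for multivariable K-Bessel functions.

### What is new

The theorem is known; the contribution is its proof, which has three steps.

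1. A degenerate principal series on $X=G/\bar P$ has an invariant positive semidefinite form (§3).
2. On test functions in the open Bruhat cell, the form is $\int|\hat\varphi|^2d\mu$ for some measure $\mu$. Homogeneity alone forces $\mu$ to be the orbit measure (§4).
3. These test functions are dense in the whole Hilbert space. The reason is that a hyperplane can be removed from the cell at no cost, and one Weyl reflection maps the rest of the cell back into the cell (§§5–6).

Step 3 replaces the analysis of the spherical vector. As far as I know, this argument is new.

The result of Step 1 is due to Sahi [S2]; see also Zhang [Z]. We prove it in full by the spectrum generating method of [BÓØ], without computing a composition series or any Pieri coefficients. The use of Bochner's theorem in Step 2 is classical. Generating $G$ from $P$ and a small additional subgroup is a device familiar from Howe's theory of rank [Ho] and from [DS3, §6.2].

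Beyond standard structure theory and distribution theory, we use only the Cartan–Helgason and Bochner–Schwartz theorems, both stated below. The tensor product decomposition [DS3, Theorem 1.2] is deduced there from the statement of the theorem above and earlier results. We do not revisit that deduction.

## 2. Notation and standard facts

The case $k=0$ is the trivial representation, so let $1\le k<n$.

We assume that $G$ has finitely many components, that its identity component $G^0$ has finite centre, and that $G=G^0P$. The centre acts trivially in (1), so covering groups and the groups $GL_{2n}$ reduce to this case on dividing by the centre. The two families listed in [DS3] with $G\ne G^0P$ are treated at the end of §6.

Let $\theta$ be a Cartan involution with $\theta P=\bar P$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition, $K$ for the maximal compact subgroup, and $M=K\cap L$. Then $X=G/\bar P=K/M$ is a connected compact symmetric space. We abbreviate $\operatorname{Ad}(g)Y$ to $gY$.

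The following facts are standard; see [Lo], [KS], or the summaries in [MS1, §1.1] and [DS3, §2].

**(F1)** There are commuting $\mathfrak{sl}_2$-triples $(x_j,h_j,y_j)$, $1\le j\le n$, with $x_j\in\mathfrak n$ and $y_j=-\theta x_j$. The element $h=\sum h_j$ acts on $\bar{\mathfrak n},\mathfrak l,\mathfrak n$ by $-2,0,2$, and $L$ is its centralizer. The algebra $\mathfrak l$ acts irreducibly on $\mathfrak n$ and on $\bar{\mathfrak n}$.

Define $\varepsilon_i(h_j)=\delta_{ij}$. The weights of the span of the $h_j$ on $\mathfrak n$ are $\varepsilon_i+\varepsilon_j$ $(i<j)$, of multiplicity $2d$, and $2\varepsilon_j$, of multiplicity $e+1$. The nonzero weights on $\mathfrak l$ are the $\varepsilon_i-\varepsilon_j$. The weight space $\mathfrak g^{2\varepsilon_j}$ is a restricted root space with coroot $h_j$. Thus each nonzero $z$ in it belongs to an $\mathfrak{sl}_2$-triple $(z,h_j,\bar z)$ with $\bar z\in\mathfrak g^{-2\varepsilon_j}$.

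**(F2)** The elements $t_j=x_j-y_j$ span a Cartan subspace $\mathfrak t$ for $K/M$. They are orthogonal and of equal length. Define $\gamma_i(t_j)=2\sqrt{-1}\,\delta_{ij}$. The roots of $\mathfrak t$ in $\mathfrak g_{\mathbb C}$ are $\frac12(\pm\gamma_i\pm\gamma_j)$ $(i<j)$ and $\pm\gamma_j$. Their multiplicities in $\mathfrak k_{\mathbb C}$ are $d\ge1$ and $e\ge0$, respectively. (This is where the hypotheses "non-Euclidean" and "admissible" enter.)

Put

$$
r=d(n-1)+e+1,\qquad \lambda=r-dk\ \ge\ e+1,\qquad \nu(l)=\bigl|\det(l|_{\mathfrak n})\bigr|^{1/2r}.
$$

The element $w_j=\exp(\frac\pi2t_j)\in K$ negates $h_j$ and fixes the other $h_i$. In particular $w_j^2\in M$.

**Orbits.** Put $o_j=y_1+\dots+y_j$. The map $y\mapsto y+\theta y$ identifies $\bar{\mathfrak n}$ with the tangent space of $K/M$. By (F2), every $y$ is therefore $M$-conjugate to some $\sum s_jy_j$ with $s_1\ge\dots\ge s_{n-1}\ge|s_n|$. Rescaling by the groups $\exp\mathbb Rh_j$ shows that the $L$-orbits are $\mathcal O_j=Lo_j$ $(0\le j<n)$ and $L(o_{n-1}\pm y_n)$. As for any real algebraic action, the orbits are locally closed submanifolds.

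The tangent space to $\mathcal O_j$ at $o_j$ is

$$
T_j=[\mathfrak l,o_j]=\bigoplus_{a\le b,\ a\le j}\mathfrak g^{-\varepsilon_a-\varepsilon_b}. \tag{2}
$$

Indeed, $\operatorname{ad}o_j$ lowers the weights of $h_1+\dots+h_j$ by $2$, and these weights are at most $1$ on $\mathfrak l$. Conversely, by $\mathfrak{sl}_2$-theory the image of $\operatorname{ad}o_j$ contains every vector of negative weight. The same argument shows that the orbits $L(o_{n-1}\pm y_n)$ are open.

We will also use the fact that a nonzero Radon measure on a homogeneous space that transforms by a character has a smooth positive density.

## 3. An invariant positive form

Give $X$ the metric induced by the multiple of the Killing form for which the $\gamma_j$ are orthonormal. Let $\Delta=-\operatorname{div}\nabla$ be the Laplacian. Let $(\ ,\ )$ be the inner product of $L^2(X)$ for the $K$-invariant probability measure.

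Put $\alpha=1-dk/2r$. Let $\sigma$ be the action of $G$ on $\alpha$-densities, that is,

$$
\sigma(g)f=(J_{g^{-1}})^{\alpha}\cdot(f\circ g^{-1}),\qquad f\in C^\infty(X),
$$

where $J$ denotes the absolute value of the Jacobian.

**Proposition 1.** *There is a $\sigma(G)$-invariant Hermitian form $B$ on $C^\infty(X)$ with $0\le B(f,f)\le(f,f)$ and $B(f,1)=\int_Xf$.*

*Proof.* **(a) The $K$-types.** The Cartan–Helgason theorem [He, Ch. V, §4] gives the following. The space $L^2(X)$ is a Hilbert sum of inequivalent irreducible $K^0$-modules $V_m$. Their highest weights $m=\sum m_j\gamma_j$ vanish on the orthogonal complement of $\mathfrak t$ in a Cartan subalgebra. Their highest weight vectors do not vanish at the base point.

Since $\exp(\pi t_j)=w_j^2$ fixes the base point, each $m_j$ is an integer. Dominance gives $m_1\ge\dots\ge m_{n-1}\ge|m_n|$, and also $m_n\ge0$ if $e>0$. By (F2) and the formula for the Casimir eigenvalue, $\Delta$ acts on $V_m$ by

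$$
c_m=\sum_jm_j\bigl(m_j+d(n-j)+e\bigr).
$$

**(b) A selection rule.** For $Z\in\mathfrak p$ and $\kappa\in K$ put $\omega_Z(\kappa M)=C\langle Z,\kappa h\rangle$, where the real constant $C$ is chosen in (c). We claim that

$$
\omega_ZV_m\subset\sum_j\bigl(V_{m+\gamma_j}+V_{m-\gamma_j}\bigr), \tag{3}
$$

where modules that do not occur are read as zero.

If $V_{m'}$ occurs in $\mathfrak p_{\mathbb C}\otimes V_m$, then $m'-m$ is a $\mathfrak t$-weight of $\mathfrak p_{\mathbb C}$. It has integer coordinates, so by (F2) it is $0$ or $\pm\gamma_j$. To exclude $0$, note that $w_1\cdots w_n$ sends $h$ to $-h$. Right multiplication by this element is an involution of $X$ that commutes with $K$ and negates $\omega_Z$. By multiplicity one it acts on $V_m$ by a sign. Hence $\omega_ZV_m\perp V_m$, which proves (3).

Taking $m=0$ gives $\omega_Z\in V_{\gamma_1}$, and so $\Delta\omega_Z=r\omega_Z$.

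**(c) The action of $\mathfrak p$.** Let $\xi_Z$ be the vector field of $Z$ on $X$. Write $Z=Z_0+x-\theta x$ with $Z_0\in\mathfrak l$ and $x\in\mathfrak n$. At the base point, $\xi_Z$ is represented by $x+\theta x=\frac12[h,Z]\in\mathfrak k$. Also, for $T\in\mathfrak k$,

$$
d\omega_Z(T)=C\langle Z,[T,h]\rangle=C\langle[h,Z],T\rangle .
$$

So we can choose $C$ such that $\xi_Z=\nabla\omega_Z$ at the base point for all $Z$. By $K$-equivariance this holds everywhere.

Now $\operatorname{div}\xi_Z=-r\omega_Z$ and $[\Delta,\omega_Z]=r\omega_Z-2\xi_Z$. Since $(2\alpha-1)r=\lambda$, we obtain

$$
d\sigma(Z)=-\xi_Z-\alpha\operatorname{div}\xi_Z=\tfrac12\bigl([\Delta,\omega_Z]+\lambda\omega_Z\bigr). \tag{4}
$$

**(d) The form.** Let $A$ act on $V_m$ by the scalar $b_m$, where $b_m=0$ if $m_{k+1}\neq0$, and

$$
b_m=\prod_{j=1}^k\ \prod_{i=0}^{m_j-1}\frac{2i+d(k+1-j)}{2i+d(k+1-j)+2\lambda}\qquad\text{if }m_{k+1}=0 .
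$$

Then $0\le A\le1$ and $A1=1$. The form $(Af,f')$ is $K^0$-invariant. For $f\in V_m$, $f'\in V_{m'}$ and $Z\in\mathfrak p$, formula (4) gives

$$
(A\,d\sigma(Z)f,f')+(Af,d\sigma(Z)f')
=\tfrac12\bigl[b_{m'}(c_{m'}-c_m+\lambda)+b_m(c_m-c_{m'}+\lambda)\bigr](\omega_Zf,f').
$$

We show that this vanishes. The bracket is symmetric in $m$ and $m'$, so by (3) we may assume $m'=m+\gamma_j$. Put $u=2m_j+d(k+1-j)$. Then $c_{m'}-c_m=u+\lambda$, and the bracket equals

$$
(u+2\lambda)\,b_{m'}-u\,b_m .
$$

If $b_m=b_{m'}=0$ there is nothing to prove. By dominance, three cases remain.

* $m_{k+1}=m'_{k+1}=0$. Then $j\le k$, and the bracket vanishes by the definition of $b_m$.
* $j=k+1$ and $m_{k+1}=0$. Then $b_{m'}=0$ and $u=0$.
* $j=k+1$ and $m_{k+1}=-1$. Then $b_m=0$ and $u=-2$. Dominance forces $k+1=n$ and $e=0$, so $\lambda=1$ and $u+2\lambda=0$.

Thus $(Af,f')$ is $\mathfrak g$-invariant on $K$-finite functions. These are dense in $C^\infty(X)$ and $A$ is bounded, so the form is $\mathfrak g$-invariant on $C^\infty(X)$. Differentiating along one-parameter subgroups shows that it is $G^0$-invariant. Its average over the finite group $K/K^0$ is the required form $B$. ∎

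## 4. The form on the open cell

Identify $\mathfrak n$ with the open cell $\Omega=N\bar P/\bar P\subset X$, and write the invariant probability measure there as $v(x)\,dx$. For $\varphi\in C_c^\infty(\mathfrak n)$, let $\varphi^\flat\in C^\infty(X)$ be $\varphi v^{-\alpha}$ extended by zero. It represents the density $\varphi\,|dx|^\alpha$. Hence $\sigma|_P$ acts on $\varphi$ by

$$
(\exp x'\cdot\varphi)(x)=\varphi(x-x'),\qquad (l\cdot\varphi)(x)=\nu(l)^{-2r\alpha}\varphi(l^{-1}x).
$$

Put $\hat\varphi(y)=\int\varphi(x)\,\mathrm e^{-i\langle x,y\rangle}dx$ for $y\in\bar{\mathfrak n}$. Since $2r(1-\alpha)=dk$, the Fourier transform turns this action into exactly the formulas (1).

The Bochner–Schwartz theorem [GV, Ch. II, §3] says that a continuous, translation invariant, positive semidefinite Hermitian form on $C_c^\infty(\mathbb R^D)$ equals $\int\hat\varphi_1\overline{\hat\varphi_2}\,d\mu$ for a unique positive tempered measure $\mu$. We therefore *define* a measure $\mu$ on $\bar{\mathfrak n}$ by

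$$
B(\varphi_1^\flat,\varphi_2^\flat)=\int_{\bar{\mathfrak n}}\hat\varphi_1\overline{\hat\varphi_2}\,d\mu. \tag{5}
$$

Uniqueness and the $L$-invariance of $B$ give

$$
\mu(lE)=\nu(l)^{-2dk}\mu(E)\qquad(l\in L,\ E\text{ Borel}). \tag{6}
$$

The translates of $\Omega$ cover $X$, so a partition of unity gives

$$
C^\infty(X)=\sum_{g\in G}\sigma(g)\,C_c^\infty(\Omega). \tag{7}
$$

The radical of $B$ is $G$-invariant and does not contain $1$. Hence (7) shows that $\mu\ne0$.

**Lemma 2.** *The measure $\mu$ is carried by $\mathcal O_k$. It is therefore the equivariant measure of the Theorem.*

*Proof.* For $t>0$ let $a_t=\exp((\log t)h_n)$. By (F1), $\nu(a_t)=t$.

Suppose $j<n$ and $\mu(\mathcal O_j)\ne0$. Then $\mu|_{\mathcal O_j}$ has a smooth positive density. The element $a_t$ fixes $o_j$, and by (2) its determinant on $T_j$ is $t^{-2dj}$. By (6) this determinant must equal $t^{-2dk}$. So $j=k$.

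It remains to exclude the open orbits. On their union, $\mu=\delta(y)\,dy$ with $\delta$ continuous. Extend $\delta$ by zero. It is locally integrable on all of $\bar{\mathfrak n}$, because $\mu$ is locally finite. By (6),

$$
\delta(ly)=\nu(l)^{2\lambda}\delta(y).
$$

Let $W=\mathfrak g^{-2\varepsilon_n}$. By (2), $\bar{\mathfrak n}=T_{n-1}\oplus W$. So the map $L\times W\to\bar{\mathfrak n}$, $(l,z)\mapsto l(o_{n-1}+z)$, is a submersion at $(1,0)$. Pullback by a submersion preserves local integrability. Hence $F(z)=\delta(o_{n-1}+z)$ is integrable near $0\in W$.

Applying $a_t$ gives $F(t^{-2}z)=t^{2\lambda}F(z)$. Thus $F$ is homogeneous of degree $-\lambda\le-(e+1)=-\dim W$. Such a function is integrable near $0$ only if it vanishes almost everywhere. By continuity $\delta(o_{n-1}\pm y_n)=0$, and so $\delta=0$. ∎

## 5. Removing a hyperplane

Let $\mathcal O=\mathcal O_k$, and consider the hyperplane

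$$
H=\{x\in\mathfrak n:\langle x,y_n\rangle=0\}.
$$

**Lemma 3.** *The functions $\hat\varphi$ with $\varphi\in C_c^\infty(\mathfrak n\setminus H)$ are dense in $L^2(\mathcal O,\mu)$.*

*Proof.* Let $\psi\in L^2(\mathcal O,\mu)$ be orthogonal to all of them. By Cauchy–Schwarz, $\tau=\bar\psi\mu$ is a tempered distribution on $\bar{\mathfrak n}$. Its Fourier transform is supported in $H$. It also has finite order, so it is annihilated by some power $\langle x,y_n\rangle^q$. Equivalently, the $q$-th derivative of $\tau$ in the direction $y_n$ is zero. Hence, for every $\chi\in C_c^\infty(\bar{\mathfrak n})$, the function

$$
p_\chi(t)=\int\chi(y-ty_n)\,d\tau(y)
$$

is a polynomial in $t$.

Suppose $\eta+t_0y_n\notin\overline{\mathcal O}$ for some $\eta\in\bar{\mathfrak n}$ and $t_0\in\mathbb R$. For all $\chi$ supported close enough to $\eta$, the polynomial $p_\chi$ vanishes near $t_0$. So $p_\chi(0)=0$, and $\eta\notin\operatorname{supp}\tau$. We have shown that

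$$
\eta\in\operatorname{supp}\tau\quad\Longrightarrow\quad \eta+\mathbb Ry_n\subset\overline{\mathcal O}.
$$

Now let $\eta=lo_k$ lie in $\operatorname{supp}\tau$. Since $\mathcal O$ is open in its closure, $y_n$ is tangent to $\mathcal O$ at $\eta$; that is, $y_n\in lT_k$. Since $k<n$, formula (2) gives $\langle x_n,T_k\rangle=0$. Therefore

$$
\langle lx_n,y_n\rangle=0 .
$$

The left side is a real analytic function of $l$. It does not vanish identically on any component of $L$, because $L^0x_n$ spans $\mathfrak n$ by irreducibility. Its zero set thus has Haar measure zero. Hence $\mathcal O\cap\operatorname{supp}\tau$ is $\mu$-null, and $\psi=0$. ∎

**Lemma 4.** *The element $w=w_n$ maps the subset $\mathfrak n\setminus H$ of $\Omega$ into $\Omega$.*

*Proof.* Let $x\notin H$. Write $x=x'+z$, with $z\in\mathfrak g^{2\varepsilon_n}$ and $x'$ in the sum of the other weight spaces. Then $z\ne0$. Since $w$ changes the sign of $\varepsilon_n$, we have $wx'\in\mathfrak l+\mathfrak n$.

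Take a triple $(z,h_n,\bar z)$ as in (F1), so that $w\bar z\in\mathfrak n$. Let $w'=\exp(-\bar z)\exp(z)\exp(-\bar z)$ be its Weyl element. Like $w$, it negates $h_n$ and fixes $h-h_n$. So $ww'\in L$, and

$$
w\exp x=\exp(wx')\,\exp(w\bar z)\,(ww')\,\exp\bar z\ \in\ P\bar N=N\bar P. \qquad ∎
$$

## 6. Proof of the Theorem

Let $\mathcal H$ be the Hilbert space obtained from $(C^\infty(X),B)$ by dividing by the radical and completing. By Proposition 1, $\sigma$ induces a continuous unitary representation of $G$ on $\mathcal H$. The class of $1$ is a $K$-fixed unit vector.

Let $\mathcal H_0$ be the closure of the image of $C_c^\infty(\Omega)$. It is $P$-invariant. By (5) and Lemmas 2 and 3, the map $\varphi^\flat\mapsto\hat\varphi$ extends to a unitary isomorphism

$$
U:\mathcal H_0\longrightarrow L^2(\mathcal O,\mu)
$$

that intertwines $\sigma|_P$ with $\pi_{\mathcal O}$. We claim that $\mathcal H_0=\mathcal H$.

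By Lemma 3, the functions compactly supported in $\mathfrak n\setminus H$ are dense in $\mathcal H_0$. By Lemma 4, $\sigma(w)$ maps them into $C_c^\infty(\Omega)$. So $\sigma(w)\mathcal H_0\subset\mathcal H_0$, and equality holds because $w^2\in L$.

The stabilizer of $\mathcal H_0$ in $G$ is thus a closed subgroup containing $P$ and $w$. Its Lie algebra contains $\mathfrak l+\mathfrak n$ and $wx_n=-y_n$. By irreducibility it contains $\bar{\mathfrak n}$ as well. The stabilizer is therefore $G^0P=G$, and (7) gives $\mathcal H_0=\mathcal H$.

Hence $U\sigma U^{-1}$ is a spherical unitary representation of $G$ on $L^2(\mathcal O,\mu)$ that extends $\pi_{\mathcal O}$.

It is irreducible already under $P$, by Mackey's argument. A bounded operator commuting with $\pi_{\mathcal O}(N)$ is multiplication by a bounded function. If it also commutes with $\pi_{\mathcal O}(L)$, the function is constant almost everywhere, because $L$ is transitive on $\mathcal O$. ∎

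### The L²-estimate

Put $\Phi=v^{1-\alpha}=v^{dk/2r}$. This is the $K$-invariant $(dk/2r)$-density written in the chart $\mathfrak n$. Up to a constant it is the spherical vector $\Phi_{-dk}$ of [DS3]. Their key result now follows at once.

**Corollary** ([DS3, Proposition 4.2]). *The distribution $\Phi\,dx$ is the Fourier transform of $\psi\mu$ for some $\psi\in L^2(\mathcal O,\mu)$.*

*Proof.* Take $\psi=\overline{U1}$. For $\varphi\in C_c^\infty(\mathfrak n)$,

$$
\int\varphi\,\Phi\,dx=\int_X\varphi^\flat=B(\varphi^\flat,1)=\int\hat\varphi\,\psi\,d\mu. \qquad ∎
$$

### The full orthogonal groups

For $G=O_{2n,2n}$ and $G=O_{4n}(\mathbb C)$, the subgroup $G_1=G^0P$ has index two. The proof above gives a representation $\pi$ of $G_1$ with spherical vector $\psi_0=U1$. It extends to $G$ as follows.

Here $L=GL_{2n}(\mathbb F)$ and $\nu^{dk}=|\det|_{\mathbb F}^k$, where $|\cdot|_{\mathbb F}$ is the modulus of $\mathbb F=\mathbb R$ or $\mathbb C$. The spherical function of $\pi$ is $g\mapsto B(\sigma(g)1,1)=\int_X\sigma(g)1$. Up to the Weyl group, its parameter in the standard coordinates for the root system $D_{2n}$ is

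$$
\rho-k(1,\dots,1)=(2n-1-k,\ 2n-2-k,\ \dots,\ -k).
$$

One coordinate is zero. So the Weyl group orbit of this parameter is stable under all sign changes, and the spherical function is invariant under conjugation by all of $K$. For $\kappa\in K$, the rule $\pi(g)\psi_0\mapsto\pi(\kappa g\kappa^{-1})\psi_0$ $(g\in G_1)$ therefore defines a unitary operator. These operators extend $\pi$ to $G=G_1K$ and fix $\psi_0$.
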